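# UNIFORM SHARP ASYMPTOTICS OF THE POISSON–DIRICHLET DISTRIBUTION FOR LARGE MUTATION RATE

Claude

*Autonomous unpublished manuscript*

An explicit formula with relative error at most $C/\theta$ is obtained for the joint density of the $n$ largest frequencies of the Poisson–Dirichlet distribution $PD(\alpha,\theta)$. One absolute constant $C$ serves for all $n$, all $\alpha\in[0,1)$, all points of the simplex and all convex selection potentials, of any intensity. The large deviation principle of Dawson and Feng is also extended to the whole frequency spectrum. As an application, we find the intensity at which heterozygote advantage becomes detectable from the $n$ largest frequencies. It ranges from $\theta^2/\log^2\theta$ for fixed $n$ to $\theta^{3/2}$ for $n\ge\theta$.

**1. Introduction.** Write

$$\bar\nabla=\Big\{(p_1,p_2,\ldots):p_1\ge p_2\ge\cdots\ge0,\ \sum_k p_k\le1\Big\},$$

with the product topology. For $0\le\alpha<1$ and $\theta>0$, take independent random variables $U_k$ with laws $Beta(1-\alpha,\theta+k\alpha)$, and put

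$$X_k=(1-U_1)\cdots(1-U_{k-1})U_k,\qquad k\ge1.\tag{1}$$

The decreasing rearrangement $\mathbf P=(P_1,P_2,\ldots)$ of this sequence has the Poisson–Dirichlet distribution $PD(\alpha,\theta)$ of [17, 20]. For $\alpha=0$ it is the equilibrium law of the ranked allele frequencies in a neutral population with mutation rate $\theta$.

Dawson and Feng [4] proved that, as $\theta\to\infty$, $PD(0,\theta)$ obeys a large deviation principle (LDP) with speed $\theta$ and rate function

$$S(\mathbf p)=-\log\Big(1-\sum_kp_k\Big).\tag{2}$$

Their theorem determines probabilities up to a factor $e^{o(\theta)}$. It sees only boundedly many coordinates at a time, and it does not distinguish a frequency of order $1/\theta$ from zero, although such frequencies typically make up almost all of the population.

Our main result, Theorem 4.3, removes these restrictions. In the neutral case with $\alpha=0$, it says that $(P_1,\ldots,P_n)$ has density

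$$\frac{\Gamma(\theta)\,\theta^np_n^{\theta-1}}{p_1\cdots p_n}\,
\frac{\exp\big\{\theta\gamma+\theta\int_0^1\frac{e^{\xi x}-1}{x}\,dx-\xi u\big\}}{\big(2\pi\theta\int_0^1xe^{\xi x}\,dx\big)^{1/2}}
\Big[1+O\Big(\frac1{\theta+u}\Big)\Big].\tag{3}$$

Here $u=(1-\sum_{i\le n}p_i)/p_n$, $\xi$ solves $\theta\int_0^1e^{\xi x}dx=u$, and $\gamma$ is Euler's constant. The formula holds for all $\theta\ge5$, all $n$ and all $p_1>\cdots>p_n>0$ with sum less than one. The implied constant is absolute.

The theorem is also uniform in $\alpha$ and in the selection. Let $\mathcal W$ consist of the functions $w=e^{-V}$, where $V:[0,\infty)\to[0,\infty]$ is convex, lower semicontinuous and finite near $0$, with $V(0)=0$. We treat all the probability measures

$$\Xi^w_{\alpha,\theta}(d\mathbf p)\ \propto\ \prod_kw(p_k)\,PD(\alpha,\theta)(d\mathbf p),\qquad w\in\mathcal W.\tag{4}$$

Heterozygote advantage of intensity $\sigma$ is the case $V(x)=\sigma x^2$.

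Our second result, Theorem 4.4, is a joint LDP for $\mathbf P$ and the empirical distribution of the frequencies on the scale $1/\theta$. The rate function (2) is one of its contractions.

Section 2 collects known results and two exact formulas. Section 3 contains the Fourier estimates. The main theorems are stated and proved in Section 4, and Section 5 applies them to selection.

Since [4], the LDP has been extended to $PD(\alpha,\theta)$ by Feng [8], and moderate deviations have been obtained by Feng and Gao [9, 10]. Weak limits are due to Griffiths [12] and Handa [13]. These results are recalled in Section 4.1. For $\alpha=0$ and fixed $\theta$, the behavior of (3) as $u\to\infty$ is known from the theory of Dickman's function and its convolution powers [5, 21].

We use the saddle-point method of Daniels [3]. Its validity in the extreme tail, for compound sums and for log-concave densities, was studied in [7, 14, 15] with the underlying distribution fixed. The work here lies in obtaining one bound for all of $\mathcal W$ and all $\alpha$. Nonconvex potentials, such as homozygote advantage, are not covered, and we show that convexity cannot simply be dropped.

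**2. Preliminaries.** The letters $c,C$ denote positive absolute constants that may change from line to line, and constants implied by $O(\cdot)$ are absolute. We write $G_r$ for a $Gamma(r,1)$ variable, and set

$$\Lambda(z)=\frac{\log(1+\alpha z)}{\alpha},\qquad \rho(dx)=\frac{x^{-1-\alpha}e^{-x}}{\Gamma(1-\alpha)}\,dx\quad(x>0),$$

with $\Lambda(z)=z$ when $\alpha=0$. The first theorem is taken from [20], and the second from [6], Theorem 4.1.11.

THEOREM 2.1 (Pitman and Yor). (i) *The sequence (1) is a size-biased permutation of $\mathbf P$.*

(ii) *Let $T=\alpha G_{\theta/\alpha}$, with $T=\theta$ if $\alpha=0$. Given $T$, let $J_1>J_2>\cdots$ be the points of a Poisson process with intensity $T\rho$. Then $\Sigma=\sum_kJ_k$ has the law of $G_\theta$, and $(J_k/\Sigma)_{k\ge1}$ is independent of $\Sigma$ with law $PD(\alpha,\theta)$.*

THEOREM 2.2. *Let $Q_\theta$ be probability measures on a compact metric space. Suppose that at each point $z$,*

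$$\inf_U\limsup_{\theta\to\infty}\frac1\theta\log Q_\theta(U)\le-I(z)\le\inf_U\liminf_{\theta\to\infty}\frac1\theta\log Q_\theta(U),$$

*where $U$ runs over the open neighborhoods of $z$. Then $\{Q_\theta\}$ obeys an LDP with speed $\theta$ and rate function $I$.*

Let $w\in\mathcal W$. Then $w$ is nonincreasing, $(1-w(x))/x$ is bounded, and $w_y=w1_{[0,y]}$ belongs to $\mathcal W$ for every $y>0$. Define

$$F_\theta(w;s)=\frac{s^{\theta-1}}{\Gamma(\theta)}\,E_{\alpha,\theta}\prod_kw(sP_k),\qquad s>0,\tag{5}$$

and let $\nabla_n^\circ=\{p_1>\cdots>p_n>0,\ \sum_{i\le n}p_i<1\}$. For $w=1$ the next formula appears in [22, 13, 10].

LEMMA 2.3. *Under $\Xi^w_{\alpha,\theta}$, the density of $(P_1,\ldots,P_n)$ on $\nabla_n^\circ$ is*

$$g_n^w(p)=\pi_n^w(p)\,\frac{F_{\theta+n\alpha}(w_{p_n};s_n)}{F_\theta(w;1)},\qquad
\pi_n^w(p)=\prod_{i=1}^n\frac{(\theta+(i-1)\alpha)\,w(p_i)}{\Gamma(1-\alpha)\,p_i^{1+\alpha}},\tag{6}$$

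*where $s_j=1-p_1-\cdots-p_j$.*

PROOF. A change of variables in (1) shows that $(X_1,\ldots,X_n)$ has density

$$\frac{\Gamma(\theta)\,s_n^{\theta+n\alpha-1}}{\Gamma(\theta+n\alpha)}\,\pi_n^1(p)\prod_{i=1}^n\frac{p_i}{s_{i-1}}.$$

Given these variables, the remaining terms, ranked and divided by $s_n$, have law $PD(\alpha,\theta+n\alpha)$. By Theorem 2.1(i), given $\mathbf P=\mathbf p$, the event $\{X_i=P_i,\ i\le n\}$ has probability $\prod_{i\le n}p_i/s_{i-1}$. This event says that $X_1>\cdots>X_n$ and that no later term exceeds $X_n$. Restrict to it, divide by its conditional probability and insert the weight from (4). This gives (6). □

For $\alpha>0$, put

$$D(z)=\alpha\int_0^\infty\frac{1-e^{zx}w(x)}{x^{1+\alpha}}\,dx,\qquad K(z)=-\frac1\alpha\log\frac{D(z)}{\Gamma(1-\alpha)}.\tag{7}$$

For $\alpha=0$, put $D=1$ and $K(z)=\int_0^\infty(e^{zx}w(x)-e^{-x})x^{-1}dx$. Let $V'(\infty)=\lim_{x\to\infty}V(x)/x$ and

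$$\xi^*=\sup\{z<V'(\infty):D(z)>0\}\in[0,\infty].$$

The following transform is a version of formulas in [20] and of [13], Theorem 3.2.

LEMMA 2.4. *For $\operatorname{Re}z<\xi^*$,*

$$\int_0^\infty e^{zs}F_\theta(w;s)\,ds=e^{\theta K(z)}.\tag{8}$$

*Moreover, $K'$ is an increasing bijection from $(-\infty,\xi^*)$ onto $(0,\infty)$.*

PROOF. For $z<0$, Theorem 2.1(ii) shows that the left side of (8) equals

$$|z|^{-\theta}E\prod_kw(J_k/|z|)=|z|^{-\theta}\exp\Big\{-\theta\Lambda\Big(\int(1-w(x/|z|))\rho(dx)\Big)\Big\}.$$

This is $e^{\theta K(z)}$, because $\alpha\int_0^\infty(1-e^{zx})x^{-1-\alpha}dx=\Gamma(1-\alpha)|z|^\alpha$ for $\alpha>0$, and $\int_0^\infty(e^{zx}-e^{-x})x^{-1}dx=-\log|z|$.

Since $\operatorname{Re}D(z)\ge D(\operatorname{Re}z)>0$, the function $K$ is analytic for $\operatorname{Re}z<\xi^*$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence. Hence (8) holds on the whole half-plane.

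Next,

$$K'(z)=D(z)^{-1}\int_0^\infty x^{-\alpha}e^{zx}w(x)\,dx.\tag{9}$$

The integral increases strictly from $0$, and $D$ is nonincreasing. If $\xi^*<V'(\infty)$, then $D(\xi^*)=0$. Otherwise the integral tends to infinity as $z\uparrow\xi^*$, either because $\xi^*=\infty$ or because $V(x)\le\xi^*x$. In all cases $K'(z)\to\infty$. □

**3. Estimates for log-concave weights.** Fix $w\in\mathcal W$ and $\xi<\xi^*$. Set $D=D(\xi)$ and

$$k(x)=e^{\xi x}w(x),\qquad k^*=\max k,\qquad \ell=\max\{x:k(x)\ge k^*/e\}.\tag{10}$$

The function $k$ is log-concave, decays exponentially and has $k(0)=1$. Introduce

$$\nu(dx)=\frac{k(x)\,dx}{Dx^{1+\alpha}},\qquad h(t)=\int(1-e^{itx})\,\nu(dx),$$

$$m=\int x\,\nu(dx),\qquad m_2=\int x^2\nu(dx),\qquad v=m_2+\alpha m^2,\qquad b=1+\alpha m.$$

By (9), $m=K'(\xi)$ and $v=K''(\xi)$. By Lemma 2.4,

$$f(x)=e^{\xi x-\theta K(\xi)}F_\theta(w;x)1_{\{x>0\}}\tag{11}$$

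is a probability density with mean $\theta m$, variance $\theta v$ and characteristic function $e^{-\theta\Lambda(h(t))}$.

Passing from $(w,\xi)$ to $(w(\ell\,\cdot),\ell\xi)$ multiplies $D$ by $\ell^\alpha$, and replaces $\nu$ and $f\,dx$ by their images under $x\mapsto x/\ell$. *In this section we therefore take $\ell=1$.* Then $\{k\ge k^*/e\}=[1-\eta,1]$ for some $\eta\in(0,1]$. Put $Q=\eta k^*$.

The first lemma says that a narrow peak of $k$ must be very high, and that a high peak is possible only for small $\alpha$. This is the source of the uniformity.

LEMMA 3.1. *One has $k(x)\ge e^{-x}$ on $[0,1]$ and, with $e^{1/0}=\infty$,*

$$D\le\frac1{1-\alpha},\qquad e^{1/\eta-1}\le k^*\le e^{1/\alpha},\qquad \frac1e\le m\le\frac{CQ}{(1-\alpha)D},\tag{12}$$

$$\int x^2e^{x/2}\nu(dx)\le Cm_2,\qquad m_2\le Cm,\qquad c\,mb\le v\le C\,mb.\tag{13}$$

PROOF. The first claim follows from log-concavity, since $k(0)=1$ and $k(1)\ge1/e$.

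Let $x_0\in[1-\eta,1]$ maximize $k$. The concave function $\log(k/k^*)$ vanishes at $x_0$ and is less than $-1$ outside $[1-\eta,1]$. At distance $d>0$ from this interval it is therefore at most $-1-d/\eta$. Thus

$$k(x)\le e\,k^*e^{-|x-1|/\eta},\qquad x\ge0.\tag{14}$$

Taking $x=0$ gives the lower bound for $k^*$.

Let $\alpha>0$. We have $(1-k(x))_+\le x\wedge1$. If $k^*>1$, we also have $k(x)-1\ge\log k(x)\ge(x/x_0)\log k^*$ on $[0,x_0]$. Integrating in (7) and using $x_0\le1$, we obtain

$$0<D\le\frac{1-\alpha\log k^*}{1-\alpha}.$$

This gives the upper bounds for $D$ and $k^*$, which are trivial when $\alpha=0$.

The lower bounds for $k$ on $[0,1]$, $[1-\eta,1]$ and $[1-\eta/2,1]$ give, respectively,

$$Dm\ge\frac1{e(1-\alpha)},\qquad Dm\ge\frac Qe,\qquad Dm_2\ge\frac Q{4e}.$$

From (14) we get $D\int x^2e^{x/2}\nu(dx)\le CQ$. Splitting the integral at $x=1/2$, we also get

$$Dm\le\frac{e\,k^*e^{-1/(2\eta)}}{1-\alpha}+CQ\le\frac{CQ}{1-\alpha}.$$

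These estimates prove the rest of (12), the upper bounds in (13), and $m_2\ge c(1-\alpha)m$. Finally, since $m\ge1/e$,

$$v\ge c(1-\alpha)m+\frac{\alpha m}{2e}+\frac{\alpha m^2}2\ge c\,mb.\qquad\square$$

We compare $f$ with a gamma density of the same variance. Let $a=\sqrt{\alpha v}$, $\psi(z)=\log(1-iz)+iz$, and

$$A(t)=\Lambda(h(t))+imt,\qquad A_0(t)=\psi(at)/\alpha,\tag{15}$$

with $A_0(t)=vt^2/2$ if $\alpha=0$. Then $e^{-\theta A}$ is the characteristic function of $f$ after centering. For $\alpha>0$, $e^{-\theta A_0}$ is that of $a(G_{\theta/\alpha}-\theta/\alpha)$.

LEMMA 3.2. *There is an absolute constant $\delta\in(0,1)$ such that, for $\tilde A\in\{A,A_0\}$ and real $t$,*

$$\operatorname{Re}\tilde A(t)\ge\tfrac12\Lambda(vt^2/4),\qquad|t|\le\delta,\tag{16}$$

$$e^{\operatorname{Re}\tilde A(t)}\ge\max\{1+cm,\ c|t|\},\qquad|t|\ge\delta.\tag{17}$$

PROOF. By (13), the third and fourth moments of $\nu$ are at most $Cm_2\le Cm$. Taylor's formula gives a $\delta$ such that $\operatorname{Re}h\ge m_2t^2/4$ and $|\operatorname{Im}h|\ge m|t|/2$ for $|t|\le\delta$. This proves (16) for $A$ when $\alpha=0$. When $\alpha>0$ it gives $|1+\alpha h|^2\ge1+\alpha vt^2/4$, which is again (16).

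For $y\ge0$, $\Lambda(y)$ is nonincreasing in $\alpha$. Hence $e^{\Lambda(y)}\ge1+y$ always, and $e^{\Lambda(y)}\ge(1+y/2)^2$ if $\alpha\le1/2$. Now $\operatorname{Re}A_0(t)=\frac12\Lambda(vt^2)$. We have $v\ge cm$ always, and $v\ge m^2/2$ if $\alpha>1/2$. Both claims for $A_0$ follow.

It remains to prove (17) for $A$. By symmetry, take $t\ge\delta$.

*Case $\alpha\le1/10$.* Integration over $[1-\eta,1]$ gives

$$\operatorname{Re}h(t)\ge\frac{k^*}{eD}\Big(\eta-\frac2t\Big|\sin\frac{t\eta}2\Big|\Big)\ge\frac{c\,k^*\eta^3}D.$$

By (12), $k^*\eta^5\ge c$ and $D\le2$. Therefore $(\operatorname{Re}h)^2\ge cQ/D\ge cm$. Since $\operatorname{Re}A\ge\Lambda(\operatorname{Re}h)$, we get $e^{\operatorname{Re}A}\ge(1+\operatorname{Re}h/2)^2\ge1+cm$.

For the bound $ct$ we may assume $t\ge1$. Use $k(x)\ge1-x$ and $D^{-1}\ge1-\alpha$. The second mean value theorem gives $|\int_{1/t}^1x^{-1-\alpha}\cos tx\,dx|\le2t^\alpha$, so

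$$\operatorname{Re}h(t)\ge(1-\alpha)\int_{1/t}^1\frac{(1-\cos tx)(1-x)}{x^{1+\alpha}}\,dx\ge(1-\alpha)\frac{t^\alpha-1}\alpha-4t^\alpha.$$

For $\alpha=0$ the right side is read as $\log t-4$, and the claim follows. For $\alpha>0$ we obtain $1+\alpha\operatorname{Re}h\ge(1-5\alpha)t^\alpha$, whence $e^{\operatorname{Re}A}\ge2^{-10}t$.

*Case $\alpha>1/10$.* By (12), $k^*\le e^{10}$ and $m\le C/((1-\alpha)D)$. On $(0,\delta/t)$ we have $k\ge1/e$, $1-\cos tx\ge t^2x^2/4$ and $\sin tx\ge tx/2$. Using $k\le e^{10}$ on the complement, we find

$$D\operatorname{Re}h(t)\ge ct^\alpha,\qquad D|\operatorname{Im}h(t)|\ge\frac{ct^\alpha}{1-\alpha}-Ct^\alpha.$$

Add a large multiple of the first inequality to the second. This gives $D|h|\ge ct^\alpha/(1-\alpha)$, so $|h|\ge cmt^\alpha$. As $\operatorname{Re}h\ge0$,

$$e^{\operatorname{Re}A(t)}=|1+\alpha h|^{1/\alpha}\ge(1+cm^2t^{2\alpha})^{1/(2\alpha)}.$$

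Since $m\ge1/e$ and $1<1/\alpha<10$, this implies (17). □

LEMMA 3.3. *For $\theta\ge5$, both $e^{-\theta A}$ and $e^{-\theta A_0}$ are integrable, and*

$$\sqrt{\theta v}\,\Big|\int_{\mathbb R}(e^{-\theta A}-e^{-\theta A_0})\,dt\Big|\le\frac C{\theta m},\tag{18}$$

$$\sqrt{\theta v}\int_{\mathbb R}|e^{-\theta A}-e^{-\theta A_0}|\,dt\le\frac C{\sqrt{\theta m}}.\tag{19}$$

PROOF. Write

$$R(t)=A(t)-A_0(t)=\big[\Lambda(h(t))-\Lambda(-imt)\big]+\frac{\psi(\alpha mt)-\psi(at)}\alpha,$$

where the last term is $-m_2t^2/2$ if $\alpha=0$. By (13), $|h(t)+imt|\le Cm|t|^2$ for all real $t$ and for complex $|t|\le1/2$. Also $\alpha m\le a\le Cb$. Choose an absolute $\delta_0\le1/4$ so that $|\alpha h(t)|\le1/2$ and $|at|\le1/2$ on the disc $|t|\le\delta_0/b$.

For $t$ in this disc, $|\Lambda'|\le2$ on the segment from $h(t)$ to $-imt$, and $|\psi'(z)|=|z/(1-iz)|\le2|z|$ on the segment from $\alpha mt$ to $at$. The same bounds hold for all real $t$, because $\operatorname{Re}h\ge0$. Since $a^2-\alpha^2m^2=\alpha m_2$,

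$$|R(t)|\le Cm|t|^2\qquad\text{on the disc and on }\mathbb R.\tag{20}$$

The Taylor series of $A$ and $A_0$ both begin with $vt^2/2$. Cauchy's estimates therefore give, for $|t|\le\delta_0/(2b)$,

$$R(t)=\kappa t^3+O(mb^2|t|^4),\qquad|\kappa|\le Cmb.$$

In the same range, $A_0+uR=vt^2/2+O(vb|t|^3)$ for $0\le u\le1$. Fix an absolute $\delta_1\le\min\{\delta,\delta_0/2\}$ such that this error term is at most $v|t|^2/4$ when $|t|\le\delta_1/b$.

Let $\mathcal E=\theta mb^2(\theta v)^{-5/2}$. By (13), $\sqrt{\theta v}\,\mathcal E\le C/(\theta m)$. We consider three ranges of real $t$.

For $|t|\le\delta_1/b$,

$$\begin{aligned}e^{-\theta A}-e^{-\theta A_0}&=-\theta R\int_0^1e^{-\theta(A_0+uR)}du\\&=-\theta\kappa t^3e^{-\theta vt^2/2}+O\big(\theta mb^2(t^4+\theta vt^6)e^{-\theta vt^2/4}\big).\end{aligned}$$

The second term has integral $O(\mathcal E)$. The first is odd, so it contributes nothing to (18). Its contribution to (19) is at most $C\theta mb(\theta v)^{-3/2}\le C(\theta m)^{-1/2}$.

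For $\delta_1/b\le|t|\le\delta$, use (16), (20) and $\theta/\alpha\ge5$. Since $r\log(1+y/r)$ increases with $r$,

$$|e^{-\theta A}-e^{-\theta A_0}|\le\theta|R|\,e^{-\theta\Lambda(vt^2/4)/2}\le C\theta mt^2(1+\theta vt^2/20)^{-5/2}.$$

The integral of this bound over $|t|\ge\delta_1/b$ is $O(\mathcal E)$.

For $|t|\ge\delta$, (17) bounds both $|e^{-\theta A}|$ and $|e^{-\theta A_0}|$ by

$$Ct^{-2}(1+cm)^{2-\theta}\le Ct^{-2}m^{-2}e^{-c\theta}.$$

As $v\le Cm^2$, this range contributes at most $C\sqrt\theta\,e^{-c\theta}/m\le C/(\theta m)$ to (18) and (19). Adding the three ranges proves the lemma. □

**4. Asymptotics of the Poisson–Dirichlet distribution.** We first recall what is known for large $\theta$, and then prove the two main results.

4.1. *Earlier limit theorems.* Fix $\alpha$ and let

$$\beta_\theta=\log\theta-(1+\alpha)\log\log\theta-\log\Gamma(1-\alpha).$$

The finite-dimensional laws of $(\theta P_k-\beta_\theta)_{k\ge1}$ converge to those of the ranked points of a Poisson process with intensity $e^{-x}dx$; see [12, 13]. If $1\ll r_\theta\ll\theta$, the same sequence divided by $r_\theta$ obeys an LDP with speed $r_\theta$. Its rate is $\sum_kx_k$ on nonnegative nonincreasing sequences and is infinite elsewhere [9, 10]. On the macroscopic scale one has the following.

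THEOREM 4.1 (Dawson and Feng [4]; Feng [8]). *For fixed $\alpha\in[0,1)$, the laws $PD(\alpha,\theta)$ obey an LDP on $\bar\nabla$ with speed $\theta$ and rate function (2).*

All of these statements use the product topology, and each is either a weak limit or a logarithmic estimate. The obstacle to going further is visible in (6). In the neutral case that formula contains the probability, under $PD(\alpha,\theta+n\alpha)$, that $P_1\le p_n/s_n$. This probability tends to one when $n$ and $p$ are fixed, but it can be arbitrarily small when they vary with $\theta$.

4.2. *Sharp asymptotics.* Let $\Gamma^*(r)=\Gamma(r)/(\sqrt{2\pi}\,r^{r-1/2}e^{-r})$ and $\Gamma^*(\infty)=1$. By Stirling's formula, $1\le\Gamma^*(r)\le e^{1/(12r)}$. For $w\in\mathcal W$ and $s>0$, Lemma 2.4 provides a unique $\xi<\xi^*$ with $\theta K'(\xi)=s$. Define

$$\widehat F_\theta(w;s)=\frac{\exp\{\theta K(\xi)-\xi s\}}{\Gamma^*(\theta/\alpha)\sqrt{2\pi\theta K''(\xi)}}.\tag{21}$$

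THEOREM 4.2. *For all $0\le\alpha<1$, $\theta\ge5$, $w\in\mathcal W$ and $s>0$, with $\ell$ as in (10),*

$$\Big|\frac{F_\theta(w;s)}{\widehat F_\theta(w;s)}-1\Big|\le C\,\frac\ell s,\qquad\text{and}\qquad\frac\ell s\le\frac e\theta.\tag{22}$$

PROOF. By (11), the ratio is $\Gamma^*(\theta/\alpha)\sqrt{2\pi\theta v}\,f(s)$. This quantity and $\ell/s$ are invariant under rescaling, so we may take $\ell=1$. Then $s=\theta m\ge\theta/e$ by (12).

By Lemma 3.3, $f$ agrees almost everywhere with a continuous Fourier integral. Since $x^{1-\theta}F_\theta(w;x)$ is monotone, they agree at every $x>0$. Hence $f(s)=(2\pi)^{-1}\int e^{-\theta A}dt$.

For $\alpha>0$ and $r=\theta/\alpha$, the density of $a(G_r-r)$ at zero is

$$\frac1{2\pi}\int e^{-\theta A_0}dt=\frac{r^{r-1}e^{-r}}{a\Gamma(r)}=\frac1{\Gamma^*(\theta/\alpha)\sqrt{2\pi\theta v}}.$$

The outer expressions also agree when $\alpha=0$. Now apply (18). □

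THEOREM 4.3. *There are absolute constants $C$ and $\theta_0$ with the following property. For all $\theta\ge\theta_0$, $0\le\alpha<1$, $w\in\mathcal W$, $n\ge1$ and $p\in\nabla_n^\circ$,*

$$\Big|\frac{g_n^w(p)}{\widehat g_n^w(p)}-1\Big|\le\frac C\theta,\qquad\text{where}\quad
\widehat g_n^w(p)=\pi_n^w(p)\,\frac{\widehat F_{\theta+n\alpha}(w_{p_n};s_n)}{\widehat F_\theta(w;1)}.\tag{23}$$

*In the neutral case, whenever $\theta>0$ and $\theta+n\alpha\ge5$,*

$$g_n^1(p)=\Gamma(\theta)\,\pi_n^1(p)\,\widehat F_{\theta+n\alpha}(1_{[0,p_n]};s_n)\Big[1+O\Big(\frac1{\theta+n\alpha+s_n/p_n}\Big)\Big].\tag{24}$$

PROOF. Choose $\theta_0\ge5$ so that the error in (22) is at most $1/2$ for $\theta\ge\theta_0$. Applying Theorem 4.2 to the numerator and denominator of (6) gives (23).

If $w=1$, the denominator equals $1/\Gamma(\theta)$. In the numerator, the weight vanishes beyond $p_n$, so $\ell\le p_n$. The relative error is thus at most $C\min\{1/(\theta+n\alpha),\,p_n/s_n\}$, which gives (24). □

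Formula (3) follows from (24). Indeed, $\widehat F_\theta(1_{[0,y]};s)=y^{\theta-1}\widehat F_\theta(1_{[0,1]};s/y)$, and for $\alpha=0$ and $w=1_{[0,1]}$ one has $K(z)=\gamma+\int_0^1(e^{zx}-1)x^{-1}dx$.

Because (23) is uniform, it can be integrated. For every $n$ and every Borel set $B\subset\nabla_n^\circ$, however unlikely,

$$\Xi^w_{\alpha,\theta}\{(P_1,\ldots,P_n)\in B\}=(1+O(1/\theta))\int_B\widehat g_n^w(p)\,dp.$$

We also obtain the lower tail of $P_1$, where the moderate deviation rate of [9, 10] is infinite.

COROLLARY 4.1. *Let $K$ correspond to $w=1_{[0,1]}$, and let $K'(\xi)=1/y$. Under $PD(\alpha,\theta)$, uniformly in $y>0$, $0\le\alpha<1$ and $\theta\ge5$,*

$$P\{\theta P_1\le y\}=\frac{1+O(1/\theta)}{y\sqrt{K''(\xi)}}\exp\Big\{-\theta\Big(1-\log y+\frac\xi y-K(\xi)\Big)\Big\}.\tag{25}$$

PROOF. The probability equals $\Gamma(\theta)s^{1-\theta}F_\theta(1_{[0,1]};s)$ with $s=\theta/y$. Use Theorem 4.2 and Stirling's formula. □

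For example, if $\alpha=0$, then $P\{P_1\le1/\theta\}=\sqrt2\,e^{-(1-\gamma)\theta}(1+O(1/\theta))$.

REMARK. The order $1/\theta$ in Theorem 4.2 is attained. For $w=1$ we have $K(z)=-\log(-z)$, and

$$\frac{F_\theta}{\widehat F_\theta}=\frac{\Gamma^*(\theta/\alpha)}{\Gamma^*(\theta)}=1-\frac{1-\alpha}{12\theta}+O(\theta^{-2}).$$

REMARK. Theorem 4.2 fails if $V$ is only assumed to be increasing. Fix $\theta\ge5$, let $\alpha=0$, and take $w(x)=(1-\varepsilon)e^{-x}+\varepsilon e^{-x/L}$ with $\varepsilon=L^{-3/2}$. The computation leading to (8) still applies. At $\xi=0$ it shows that $f$ is the density of the independent sum $G_{\theta(1-\varepsilon)}+LG_{\theta\varepsilon}$. As $L\to\infty$, the second summand tends to zero in mean, while its variance $\theta\sqrt L$ diverges. The value of $f$ at its mean has a positive limit, so $F_\theta/\widehat F_\theta\to\infty$.

4.3. *Large deviations of the whole spectrum.* Fix $\alpha\in[0,1)$ and let $\mathbf P$ have law $PD(\alpha,\theta)$. The small frequencies are recorded by

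$$\mu_\theta=\sum_kP_k\,\delta_{\theta P_k},$$

which we regard as an element of the weakly compact space $M_1([0,\infty])$ of probability measures on $[0,\infty]$.

For $\mu$ in this space, let $\lambda_\mu(dx)=x^{-1}\mu(dx)$ on $(0,\infty)$. For Radon measures on $(0,\infty)$, put $H(\lambda|\lambda')=\int(\phi\log\phi-\phi+1)\,d\lambda'$ if $d\lambda=\phi\,d\lambda'$, and $H(\lambda|\lambda')=\infty$ if there is no density.

Let $\chi(\tau)=(\tau-1-\log\tau)/\alpha$. When $\alpha=0$, set $\chi(1)=0$ and $\chi=\infty$ elsewhere. By Cramér's theorem, $T/\theta$ obeys an LDP with speed $\theta$ and rate function $\chi$.

THEOREM 4.4. *The pair $(\mathbf P,\mu_\theta)$ obeys an LDP on $\bar\nabla\times M_1([0,\infty])$ with speed $\theta$ and rate function*

$$\mathcal I(\mathbf p,\mu)=\begin{cases}\mu\{\infty\}+\inf_{\tau>0}\big[\chi(\tau)+H(\lambda_\mu|\tau\rho)\big],&\mu\{0\}=0,\ \sum_kp_k\le\mu\{\infty\},\\ \infty,&\text{otherwise.}\end{cases}\tag{26}$$

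The proof uses standard ideas from the large deviation theory of Poisson measures [18, 19]. A joint description of microscopic and macroscopic components appears in [1] for random graphs.

PROOF. We verify the conditions of Theorem 2.2. Use the representation of Theorem 2.1(ii), and set $M_\theta=\theta^{-1}\sum_kJ_k\delta_{J_k}$.

*Upper bound.* Suppose first that $\sum_kp_k>\mu\{\infty\}$. Choose $n$ and $L$ with $p_n>0$ and $\sum_{k\le n}p_k>\mu[L,\infty]$. The set

$$\Big\{(\mathbf q,\mu'):q_n>p_n/2,\ \sum_{k\le n}q_k>\mu'[L,\infty]\Big\}$$

is an open neighborhood of $(\mathbf p,\mu)$. It has probability zero once $\theta p_n>2L$.

Now let $\sum_kp_k\le\mu\{\infty\}$. For $g\in C[0,\infty]$ with $g(\infty)<1$, put $\Phi(g)=\int(e^{xg(x)}-1)\rho(dx)$. Then $E[e^{\theta\langle g,M_\theta\rangle}\mid T]=e^{T\Phi(g)}$. We claim that, with $\infty\cdot0=0$,

$$\sup_g\big[\langle g,\mu\rangle-\tau\Phi(g)\big]\ge H(\lambda_\mu|\tau\rho)+\mu\{\infty\}+\infty\cdot\mu\{0\}.\tag{27}$$

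To see this, take $\varphi\in C_c(0,\infty)$, $L>0$, $0<\kappa<1$ and

$$g(x)=\varphi(x)/x+L(1-jx)_++\kappa\min\{(x-j)_+,1\}.$$

As $j\to\infty$, the expression in brackets tends to

$$\int\varphi\,d\lambda_\mu-\tau\int(e^\varphi-1)\,d\rho+L\mu\{0\}+\kappa\mu\{\infty\}.$$

By the variational formula for relative entropy, the supremum over $\varphi$ of the first two terms is $H(\lambda_\mu|\tau\rho)$. This proves (27).

The event $\Omega_\theta=\{|\Sigma/\theta-1|\le\theta^{-1/4}\}$ is independent of $\mathbf P$, and its probability tends to one. For fixed $g$, we have $\sup_x|g(ux)-g(x)|\to0$ as $u\to1$. Hence $\langle g,M_\theta\rangle-\langle g,\mu_\theta\rangle\to0$ uniformly on $\Omega_\theta$.

Fix a real number $r<\mathcal I(\mathbf p,\mu)$. Choose a compact set $I\subset(0,\infty)$ with $P\{T/\theta\notin I\}\le e^{-\theta r}$ for large $\theta$, taking $I=\{1\}$ if $\alpha=0$. For each $\tau\in I$, (27) gives a $g$ with $\chi(\tau)+\langle g,\mu\rangle-\tau\Phi(g)>r$. Apply Markov's inequality conditionally on $T$, and then the LDP for $T/\theta$. This yields neighborhoods $N_\tau$ of $\tau$ and $U_\tau$ of $\mu$ such that, for large $\theta$,

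$$P\big(\{T/\theta\in N_\tau,\ \mu_\theta\in U_\tau\}\cap\Omega_\theta\big)\le e^{-\theta r}.$$

Cover $I$ by finitely many $N_\tau$, and let $U$ be the intersection of the corresponding $U_\tau$. Since $\Omega_\theta$ and $\mu_\theta$ are independent, $\limsup\theta^{-1}\log P\{\mu_\theta\in U\}\le-r$.

*Lower bound.* Consider pairs consisting of a nonincreasing nonnegative sequence and a nonzero finite measure on $[0,\infty]$. Divide the sequence, the measure and the space variable by the total mass of the measure. This map is continuous, sends $(J/\theta,M_\theta)$ to $(\mathbf P,\mu_\theta)$, and fixes $(\mathbf p,\mu)$. It therefore suffices to bound $P\{(J/\theta,M_\theta)\in\mathcal N\}$ from below, for an arbitrary open neighborhood $\mathcal N$ of $(\mathbf p,\mu)$ in this larger space.

Assume $\mathcal I(\mathbf p,\mu)<\infty$. Fix $\varepsilon>0$ and a $\tau$ for which the bracket in (26) is finite, and write $d\lambda_\mu=\phi\,\tau\,d\rho$. Let $\phi_j=(\phi\wedge j)\vee j^{-1}$ on $[1/j,j]$, and $\phi_j=1$ elsewhere. Then $\phi_j$ lies between $1$ and $\phi$. Consequently $H(\tau\phi_j\rho|\tau\rho)\le H(\lambda_\mu|\tau\rho)$, and $\tau x\phi_j\rho$ converges in variation to the restriction of $\mu$ to $(0,\infty)$.

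Keep finitely many coordinates of $\mathbf p$, split the rest of the mass $\mu\{\infty\}$ into finitely many small pieces, and perturb slightly. This gives $\mathbf q=(q_1,\ldots,q_d,0,\ldots)$ with $q_1>\cdots>q_d>0$ and $\sum q_i\le\mu\{\infty\}+\varepsilon$ such that, for a large $j$,

$$\Big(\mathbf q,\ \tau x\phi_j\rho+\sum_iq_i\,\delta_\infty\Big)\in\mathcal N.$$

For a small neighborhood $U$ of $\tau x\phi_j\rho$ and large $\theta$, the following two events together imply $(J/\theta,M_\theta)\in\mathcal N$:

(a) the restriction of $M_\theta$ to $(0,\sqrt\theta]$ lies in $U$;

(b) there is exactly one point $J_k$ in each interval $[\theta q_i,\theta q_i+1]$, and no other point above $\sqrt\theta$.

Condition on $T=\theta\tau'$, with $\tau'$ in a small compact neighborhood of $\tau$. The two events are then independent, and the estimates below are uniform in $\tau'$. By the form of $\rho$, event (b) has probability $\exp\{-\theta\sum q_i+o(\theta)\}$.

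For (a), change the intensity from $T\rho$ to $T\phi_j\rho$. By Chebyshev's inequality, under the new law (a) has probability tending to one, and $\theta^{-1}$ times the log-likelihood ratio converges in probability to $\tau'H(\phi_j\rho|\rho)$. So under the original law, (a) has probability at least $\exp\{-\theta\tau'H(\phi_j\rho|\rho)-o(\theta)\}$.

Integrate over $\tau'$ and shrink the neighborhood of $\tau$. We obtain

$$\liminf_{\theta\to\infty}\frac1\theta\log P\{(J/\theta,M_\theta)\in\mathcal N\}\ge-\chi(\tau)-H(\lambda_\mu|\tau\rho)-\mu\{\infty\}-\varepsilon.$$

Letting $\varepsilon\to0$ and optimizing over $\tau$ completes the proof. □

COROLLARY 4.2. *For every $\mathbf p\in\bar\nabla$, $\inf_\mu\mathcal I(\mathbf p,\mu)=S(\mathbf p)$. Thus Theorem 4.1 follows from Theorem 4.4 by contraction.*

PROOF. Let $\mathcal I(\mathbf p,\mu)<\infty$, and put $t=1-\mu\{\infty\}\le1-\sum_kp_k$. Use the inequality $\phi\log\phi-\phi+1\ge\phi\varphi-(e^\varphi-1)$ with $\varphi(x)=(1-u)x$, $u>0$. For $\alpha>0$ it gives

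$$\chi(\tau)+H(\lambda_\mu|\tau\rho)\ge(1-u)t+\frac{\tau u^\alpha-1-\log\tau}\alpha\ge(1-u)t+\log u.$$

For $\alpha=0$ it gives the final bound directly. Hence $\mathcal I(\mathbf p,\mu)\ge\sup_u(1-ut+\log u)=-\log t$. For $t>0$, equality holds with $\tau=t^\alpha$ and $\lambda_\mu(dx)=t^\alpha e^{(1-1/t)x}\rho(dx)$. Taking $t=1-\sum_kp_k$ gives the result. □

**5. Applications.** In this section $\alpha=0$. We give two applications in which the selection and the number of coordinates both vary with $\theta$. The first is a Poisson approximation, proved by the conditioning method familiar from [2].

THEOREM 5.1. *Let $w\in\mathcal W$ depend arbitrarily on $\theta$, and let $\theta K'(\xi)=1$. Let $Y_1>Y_2>\cdots$ be the points of a Poisson process with intensity $\lambda(dx)=\theta e^{\xi x}w(x)x^{-1}dx$. If $n=o(\theta)$, the total variation distance between the law of $(Y_1,\ldots,Y_n)$ and the law of $(P_1,\ldots,P_n)$ under $\Xi^w_{0,\theta}$ tends to zero.*

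PROOF. For $0<y\le\infty$, let $f_y$ be the density (11) built from $w_y$ and this same $\xi$. Its mean and variance are $a_y=\int_0^yx\,\lambda(dx)$ and $B_y=\int_0^yx^2\lambda(dx)$. Note that $a_\infty=1$, and write $B=B_\infty$. By (19), (12) and Fourier inversion,

$$\sup_x\Big|\sqrt{2\pi B_y}\,f_y(x)-e^{-(x-a_y)^2/(2B_y)}\Big|\le\frac C{\sqrt\theta}\qquad\text{for all }y.\tag{28}$$

The vector $(Y_1,\ldots,Y_n)$ has density $q_n(p)=\pi_n^w(p)\exp\{\xi\sum_{i\le n}p_i-\lambda(p_n,\infty)\}$. Replacing $w$ by $w_y$ lowers $\theta K(\xi)$ by $\lambda(y,\infty)$. So (6) gives

$$\frac{g_n^w(p)}{q_n(p)}=\frac{f_{p_n}(1-\sum_{i\le n}p_i)}{f_\infty(1)}.\tag{29}$$

For $j=1,2$, the process $\sum_{Y_i\ge y}Y_i^j-\int_y^\infty x^j\lambda(dx)$ is an $L^2$-bounded martingale as $y$ decreases, and $Y_n$ is a stopping time. Optional stopping and the Cauchy–Schwarz inequality give

$$E\Big(1-\sum_{i\le n}Y_i-a_{Y_n}\Big)^2=E(B-B_{Y_n})=E\sum_{i\le n}Y_i^2\le\Big(n\int x^4\lambda(dx)\Big)^{1/2}.$$

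In units where $\ell=1$, Lemma 3.1 gives $\int x^4\lambda(dx)\le C\theta m_2$ and $B=\theta m_2\ge c\theta$. Therefore $\int x^4\lambda(dx)\le CB^2/\theta$, an inequality that does not depend on the units. The last display is thus at most $CB\sqrt{n/\theta}=o(B)$.

By (28), the ratio (29) evaluated at $(Y_1,\ldots,Y_n)$ tends to one in probability. The total variation distance is $E(1-g_n^w/q_n)_+$, which tends to zero. □

The second application concerns heterozygote advantage, $w(x)=e^{-\sigma x^2}$. Gillespie [11] observed that this model resembles the neutral one when $\sigma$ and $\theta$ grow proportionally. Joyce, Krone and Kurtz [16] showed that the critical intensity is $\theta^{3/2}$ when the entire population is observed. The rate function in [4] changes already at $\sigma\asymp\theta$, but that change concerns exponentially rare events.

Suppose now that only the $n$ most frequent alleles are observed. Let $d_n(\theta,\sigma)$ be the total variation distance between the laws of $(P_1,\ldots,P_n)$ with and without selection. Put

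$$\sigma_n(\theta)=\frac{\theta^2}{\sqrt{n\wedge\theta}\;\log^2\big(e\theta/(n\wedge\theta)\big)}.\tag{30}$$

THEOREM 5.2. *Let $n\ge1$ and $\sigma\ge0$ depend arbitrarily on $\theta$. As $\theta\to\infty$,*

$$d_n(\theta,\sigma)\longrightarrow\begin{cases}0,&\text{if }\sigma/\sigma_n(\theta)\to0,\\1,&\text{if }\sigma/\sigma_n(\theta)\to\infty.\end{cases}$$

PROOF. Put $\varepsilon=\sigma/\theta^2$. The points $\theta Y_i$ of Theorem 5.1 have intensity $\theta\phi(x)e^{-x}x^{-1}dx$, where $\phi(x)=e^{\zeta x-\varepsilon x^2}$ and $\zeta$ is determined by $\int_0^\infty\phi(x)e^{-x}dx=1$. This equation forces $\zeta\ge0$, and Jensen's inequality gives $\zeta\le2\varepsilon$. Hence

$$e^{-\varepsilon x^2}\le\phi(x)\le e^{-\varepsilon x^2/2},\qquad x\ge4.\tag{31}$$

In the neutral case $\phi=1$. Passing to subsequences, we may assume either that $n=o(\theta)$ or that $n/\theta$ stays away from zero.

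*Case $n=o(\theta)$.* By Theorem 5.1, it suffices to compare the $n$ largest points of the two Poisson processes. Let $L=\log(e\theta/n)\to\infty$ and $\Delta=\sigma/\sigma_n(\theta)=\varepsilon\sqrt n\,L^2$. The variables $W_n=\sqrt n\log(G_n/n)$, $n\ge1$, form a tight family. Fix $r>0$ and define $y$ by

$$\theta\int_y^\infty e^{-x}x^{-1}dx=ne^{r/\sqrt n}.$$

Then $y/L\to1$. The neutral process has at least $n$ points above $y$ with probability $P\{W_n<r\}$.

Suppose $\Delta\to0$. For Poisson processes with finite intensities $\lambda_1,\lambda_2$, the Hellinger affinity is $\exp\{-\frac12\int(\sqrt{d\lambda_1}-\sqrt{d\lambda_2})^2\}$. So the squared total variation distance between our two processes on $(y,\infty)$ is, by (31), at most

$$\theta\int_y^\infty(1-\sqrt\phi)^2\frac{e^{-x}}x\,dx\le\theta\varepsilon^2\int_y^\infty x^3e^{-x}dx\le Ce^r\Delta^2.$$

It follows that $\limsup d_n\le\sup_jP\{W_j\ge r\}$. Let $r\to\infty$.

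Suppose $\Delta\to\infty$. By (31), for large $\theta$ the expected number of points above $y$ under selection is at most $ne^{(r-\Delta/4)/\sqrt n}$. The probability of having at least $n$ such points is then at most $P\{W_n<r-\Delta/4\}\to0$. Hence $\liminf d_n\ge\inf_jP\{W_j<r\}$. Again let $r\to\infty$.

*Case $\liminf n/\theta>0$.* Here $\sigma_n(\theta)$ is of order $\theta^{3/2}$. If $\omega=\sigma/\theta^{3/2}\to\infty$, take $n'=\lceil\theta/\omega\rceil=o(\theta)$. Then $\sigma/\sigma_{n'}(\theta)\ge\sqrt\omega$, and the first case gives $d_n\ge d_{n'}\to1$.

If $\omega\to0$, let

$$Z(\sigma)=E_{0,\theta}\,e^{-\sigma\sum_kP_k^2}=\Gamma(\theta)\theta^{1-\theta}F_\theta(e^{-\varepsilon x^2};\theta).$$

The corresponding saddle point is $\zeta-1$, and $K''(\zeta-1)=\int_0^\infty x\phi(x)e^{-x}dx\to1$. By Theorem 4.2,

$$\log Z(\sigma)=\theta\Big[\int_0^\infty(\phi(x)-1)\frac{e^{-x}}x\,dx-\zeta\Big]+o(1).$$

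Since $\zeta x-\varepsilon x^2\le\varepsilon\le1$ for large $\theta$, we have $\phi(x)-1=\zeta x-\varepsilon x^2+O(\varepsilon^2(x^2+x^4))$. Thus

$$\log Z(\sigma)=-\theta\varepsilon+O(\theta\varepsilon^2)+o(1)=-\sigma/\theta+o(1).$$

The same argument applies to $2\sigma$, so $Z(2\sigma)/Z(\sigma)^2\to1$. The likelihood ratio of the whole sequence $\mathbf P$ therefore tends to one in $L^2$, and $d_n\to0$. □
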